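\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\dif}{\,\mathrm d}

\begin{document}
\title[Hard polygons near close packing]{Hard polygons near close packing:\\ the free-volume law fails for triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the close-packing equation of state of freely rotating hard equilateral triangles in the thermodynamic limit. As the packing fraction $\phi$ tends to $1$, the pressure $\Pi$ and the number density $\varrho$ satisfy
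\[
\frac{\Pi}{\varrho}=\frac{11/4+o(1)}{1-\phi}.
\]
This disproves the free-volume law for triangles, which predicts the coefficient $3$. The discrepancy is caused by sliding motions, which are parametrised by the hives of Knutson and Tao. We prove that they make typical dense packings locally chiral. For freely rotating squares and regular hexagons we show that the entropy has the predicted exponent $3$.
\end{abstract}
\maketitle

\section{Introduction}
The standard description of hard particles at high density is the \emph{free-volume law}. Suppose that each particle has $f$ degrees of freedom, and choose units with $k_{B}T=1$. If every degree of freedom is confined to a range proportional to the free volume per particle, then
\begin{equation}\label{eq:law}
\frac{\Pi}{\varrho}\sim\frac{f}{1-\varrho/\varrho_{\max}}\qquad\text{as }\varrho\nearrow\varrho_{\max}.
\end{equation}
For a fixed finite number of hard spheres, \eqref{eq:law} was derived by \textsc{Salsburg \& Wood} \cite{SW}; see also \textsc{Stillinger \& Salsburg} \cite{SS}. The question is harder if the thermodynamic limit is taken first, since defects and collective motions then have to be counted. In this order of limits, \textsc{Fisher} \cite{Fisher65} obtained bounds on the pressure, and \textsc{Hoover} \cite{Hoover} obtained bounds of free-volume form for \emph{parallel} squares and cubes.

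For rotating particles, curvature of the boundary can change the counting. \textsc{Donev} et al.\ \cite{DCST} studied motions of jammed ellipsoids which are blocked only to second order, and \textsc{Mizani, Gurin \& Varga} \cite{MGV} found half-integer contributions to the pressure of particles confined to a line. The regular polygons which tile the plane have flat sides and $f=3$, and are the simplest test cases for \eqref{eq:law} with rotations. To our knowledge, the question has not been decided for any of them.

Triangles pose a second puzzle. Although they are mirror symmetric, \textsc{Zhao, Bruinsma \& Mason} \cite{ZBM} observed locally chiral arrangements in dense layers of triangular platelets. \textsc{Carmichael \& Shell} \cite{CS} proposed a mechanism based on rounded corners, whereas \textsc{Gantapara, Qi \& Dijkstra} \cite{GQD} found a chiral phase in simulations of perfect triangles.

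We show that the two questions are linked. Perfect triangles gain an unbounded amount of entropy per particle by becoming locally chiral, and this gain changes the coefficient in \eqref{eq:law}.

\section{Main results}
\subsection{The equation of state}
Fix $k\in\{3,4,6\}$, and let $a$ be the area of the regular $k$-gon with unit sides. A copy of this polygon is specified by its centre $x$ and an angle $\theta$ modulo $2\pi/k$, and we use the measure $\mathrm dx\dif\theta$. A \emph{packing} is a family of copies with disjoint interiors. Let $Z_N(\Lambda)$ be $1/N!$ times the measure of the ordered packings of $N$ copies contained in $\Lambda$. The entropy per particle at free area $w>0$ per particle is
\begin{equation}\label{eq:S}
S(w)=\lim_{N\to\infty}\frac1N\log Z_N(\Lambda_N),\qquad \frac{|\Lambda_N|}{N}\to a+w.
\end{equation}
It is concave, and the pressure is $\Pi=S'(w)$, where either one-sided derivative may be taken. Since $\varrho=(a+w)^{-1}$ and $\phi=a\varrho$, the law \eqref{eq:law} asserts that $wS'(w)\to3$ as $w\to0$. For two of the three polygons it holds in integrated form.

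\begin{theorem}[Squares and hexagons]\label{thm:squares}
If $k\in\{4,6\}$, then $S(w)=3\log w+O(1)$ as $w\to0$.
\end{theorem}

The following example indicates why triangles are different.

\begin{example}\label{ex:pinwheel}
In the regular triangular tiling, let any two adjacent triangles slip along their common side by the same small amount $s$, always in the same sense. Each vertex opens into a regular hexagonal hole of side $s$, around which six triangles form a pinwheel. The free area is of order $s^2$, so slips of order $\sqrt w$ are affordable. Moreover, this packing can be deformed with one free parameter per hole, without opening a gap between adjacent sides. There are two triangles per hole. Of their six degrees of freedom, five thus have range $w$ and one has range $\sqrt w$. This suggests the exponent $\frac12(5+\frac12)$.
\end{example}

\begin{theorem}[Triangles]\label{thm:main}
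Let $k=3$. As $w\to0$,
\begin{equation}\label{eq:main}
S(w)=\frac{11}{4}\log\frac{4ew}{11}+F+o(1),\qquad F=\frac12\Big(\log\frac2{\sqrt3}+g+h\Big),
\end{equation}
where $g$ and $h$ are the finite lattice constants defined in Lemma~\ref{lem:gh}. Consequently,
\[
\lim_{\phi\nearrow1}\,(1-\phi)\frac{\Pi}{\varrho}=\frac{11}{4}.
\]
\end{theorem}

Here $g$ is the free energy of a solid-on-solid model for the angles. The constant $h$ is a free energy of \emph{hives}, the discrete convex functions of \textsc{Knutson \& Tao} \cite{KT}. Convergence of the constant term in \eqref{eq:main} is what allows us to differentiate the expansion. To obtain it, we compare free and periodic hives by averaging boundary data, a method familiar from convex gradient models \cite{Sheffield}. A surface tension and a large deviation principle for hives are due to \textsc{Narayanan \& Sheffield} \cite{NS}. Our hives are weighted by the area of their holes, which is not convex and does not bound the slips, so we prove the required comparison directly.

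\subsection{Local chirality}
Call two triangles of a packing \emph{neighbours} if their centres $x,x'$ satisfy $|x-x'|<3/5$. Their \emph{slip} is $\det(x'-x,\nu)$, where $\nu$ is the outer unit normal of the first triangle closest in direction to $x'-x$. Reflections reverse its sign. A triangle is \emph{$(R,K)$-chiral} if every triangle within distance $R$ of it has exactly three neighbours, and all the corresponding slips have the same sign and have modulus in $[\sqrt w/K,K\sqrt w]$.

\begin{theorem}[Local chirality]\label{thm:chiral}
For all $R\ge1$ and $\tau>0$ there are $K,w_0>0$ such that the following holds for $w<w_0$ and all sufficiently large $N$. In a uniformly random packing of $N$ triangles in a square of area $N(a+w)$, with probability at least $1-e^{-N}$, all but $\tau N$ triangles are $(R,K)$-chiral.
\end{theorem}

\begin{remark}
No crystalline order is assumed in these results. Theorem~\ref{thm:chiral} gives chiral order on every fixed length scale, but we do not prove that one sign prevails throughout the system. For $k\in\{4,6\}$, Theorem~\ref{thm:squares} shows that $wS'(w)\to3$ in logarithmic mean. We do not prove pointwise convergence in these two cases.
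\end{remark}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} introduces the lattice variables and the constants $g,h$. The triangle is the hardest case and is treated first, in Section~\ref{sec:triangles}. Theorems~\ref{thm:squares} and~\ref{thm:chiral} are proved in Sections~\ref{sec:squares} and~\ref{sec:chiral}.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation and standard facts}
Positive constants $c,C$ may change from line to line and are absolute unless indexed. We write $x^\perp$ for the anticlockwise rotation of $x$ by $\pi/2$. Given a packing, $W(E)$ is the uncovered area in a set $E$.

We use the following classical facts.
\begin{enumerate}
\item[(i)] The limit \eqref{eq:S} exists along dilates of any parallelogram, does not depend on the parallelogram, and is finite, increasing and concave in $w$ \cite[Ch.~3]{Ruelle}. The usual proof rests on $Z_{N+N'}(\Lambda\cup\Lambda')\ge Z_N(\Lambda)Z_{N'}(\Lambda')$ for disjoint sets and is unaffected by the angles.
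\item[(ii)] Marginals of log-concave functions are log-concave \cite{Prekopa}.
\item[(iii)] If $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_2$ vanishes wherever $f_1$ does, then $|f_2|\le C'|f_1|^{c'}$ for some $c',C'>0$ (\L ojasiewicz inequality, \cite[Cor.~2.6.7]{BCR}).
\end{enumerate}

\subsection{Gaps, slips and hives}
For $i\in\Z/6\Z$ let $\e_i=(\cos\frac{i\pi}3,\sin\frac{i\pi}3)$. We identify the triangular lattice with $\Z^2$ through the basis $\e_0,\e_2$, so that $\e_1=(1,1)$. A site \emph{precedes} another one if it is smaller in the coordinatewise order. Around a site $v$ lie the triangles $T_i(v)=\operatorname{conv}\{v,v+\e_i,v+\e_{i+1}\}$. The \emph{cell} $v$ \emph{owns} the triangles $T_0(v),T_1(v)$ and the edges $[v,v+\e_i]$, $i=0,1,2$. The other triangles and edges at $v$ are owned by preceding cells. A \emph{box} is a translate of $B_\ell=\{0,\dots,\ell-1\}^2$. Its \emph{incoming} edges and triangles are those which contain one of its sites but are not owned by its cells.

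Displace each lattice triangle $T$ by a vector $u_T$. The \emph{slip} $s_i(v)$ and the \emph{gap} $m_i(v)$ of the edge $[v,v+\e_i]$ are defined by
\[
u_{T_i(v)}-u_{T_{i-1}(v)}=s_i(v)\,\e_i+m_i(v)\,\e_i^\perp .
\]
They do not depend on the choice of endpoint. If the triangles of preceding cells are fixed, then
\begin{equation}\label{eq:jac}
\mathrm du_{T_0}\dif u_{T_1}=J\dif s_0\dif m_0\dif m_1\dif m_2,\qquad J=2/\sqrt3 .
\end{equation}
If the gaps vanish, then $\sum_i s_i\e_i=0$, that is,
\begin{equation}\label{eq:closure}
s_0+s_1=s_3+s_4,\qquad s_1+s_2=s_4+s_5 .
\end{equation}
The polygon with corners $u_{T_0(v)},\dots,u_{T_5(v)}$ then has signed area
\begin{equation}\label{eq:A}
A(v)=\tfrac{\sqrt3}4\,(s_0s_1+s_1s_2+s_0s_2+s_3s_4+s_4s_5+s_3s_5).
\end{equation}
We use \eqref{eq:A} as the definition of $A(v)$ for arbitrary gaps. For vanishing gaps, $\sum_{v\in B}A(v)$ is the signed area enclosed by the \emph{boundary path} of the box $B$. This path joins the points $u_T$ for which $T$ has vertices both in and outside $B$.

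A \emph{hive} is a family of non-negative slips satisfying \eqref{eq:closure}. Its polygons are convex hexagons, possibly degenerate. We put $|s|(v)=\max_{i\in\{0,1,2\}}s_i(v)$. A triple $\bar s\in[0,\infty)^3$ defines a constant hive, with $A(\bar s)=\frac{\sqrt3}2(\bar s_0\bar s_1+\bar s_1\bar s_2+\bar s_0\bar s_2)$.

Let $\psi$ be a function on the sites, extended affinely to the triangles. The divergence-free displacement $u[\psi]=-\frac{\sqrt3}2(\nabla\psi)^\perp$ has zero gaps and slips
\[
s_i[\psi](v)=\psi(v+\e_{i-1})+\psi(v+\e_{i+1})-\psi(v)-\psi(v+\e_i).
\]
For $i=0,1,2$ this is $\pm\psi(v+\e_1)$ plus a combination of values at sites preceding $v+\e_1$. Hence, on a rectangle $\mathcal R$ of cells with prescribed incoming slips, the solutions of \eqref{eq:closure} are $s^*+s[\chi]$, where $s^*$ is one solution and $\chi$ is supported in $\mathcal R+\e_1$. The map $\chi\mapsto(s_0(v))_{v\in\mathcal R}$ preserves volume.

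\subsection{Bounds for two lattice models}
For a function $\vartheta$ on triangles, $\nabla_e\vartheta$ denotes its difference across the edge $e$. Define
\begin{align*}
G_\ell&=\sup\int\exp\Big(-\frac12\sum_e|\nabla_e\vartheta|\Big)\prod_T\mathrm d\vartheta_T,\\
H_\ell&=\sup\int_{\text{hives}}\exp\Big(-\sum_{v\in B_\ell}A(v)\Big)\prod_{v\in B_\ell}\mathrm ds_0(v).
\end{align*}
Here $e$ and $T$ run over the edges and triangles owned by $B_\ell$. The suprema are taken over the incoming values of $\vartheta$ and over the non-negative incoming slips, respectively. The first integral is an even log-concave function of the incoming values, so its supremum is attained at zero.

\begin{lemma}\label{lem:cell}
Fix $s_3,s_4,s_5\ge0$. Integrating over the non-negative solutions of \eqref{eq:closure}, we have $\int(1+|s|)\,e^{-A/2}\dif s_0\le8$.
\end{lemma}
\begin{proof}
Let $r_-\le r_+$ be the numbers $s_3+s_4$ and $s_4+s_5$. We may integrate over $s_1\in[0,r_-]$ instead. We have $|s|\le r_+$ and $A\ge\frac{\sqrt3}4(r_-r_+-s_1^2)\ge\frac{\sqrt3}4r_+(r_--s_1)$. The integral is therefore at most $(1+r_+)\min\{r_+,5/r_+\}\le8$.
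\end{proof}

\begin{lemma}\label{lem:gh}
The limits $g=\lim_\ell\ell^{-2}\log G_\ell$ and $h=\lim_\ell\ell^{-2}\log H_\ell$ exist and are finite.
\end{lemma}
\begin{proof}
Integrating box by box, and using Lemma~\ref{lem:cell} for the remaining cells, gives $H_n\le H_\ell^{\lfloor n/\ell\rfloor^2}C^{\ell n}$. The same inequality holds for $G_n$. Both quantities are at least $c^{n^2}$: take $0\le\vartheta\le1$, and $s=1+s[\chi]$ with $|\chi|\le\frac14$. The claim follows.
\end{proof}

For $\ell\ge3$, call $\{1,\dots,\ell-2\}^2$ the \emph{core} of $B_\ell$. If $\chi$ is supported in the core, then $s[\chi]$ vanishes except on edges owned by $B_\ell$. For a hive $s$, let $V_\ell(s)$ be the volume of the set of such $\chi$ for which $s+s[\chi]\ge0$.

\begin{lemma}\label{lem:V}
The function $V_\ell$ is continuous and log-concave. For $i=0,1,2$,
\begin{equation}\label{eq:V}
V_\ell(s)\le\Big(\frac C{\ell^2}\sum_{v\in B_\ell}s_i(v)\Big)^{(\ell-2)^2}.
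\end{equation}
Moreover, $\Phi(s):=\log V_\ell(s)-\sum_{v\in B_\ell}A(v)\le\ell^2\log8$.
\end{lemma}
\begin{proof}
The perturbed slips of type $i$ in the cells $v$ with $v+\e_1$ in the core are volume-preserving coordinates for $\chi$. They are non-negative, and their sum is at most $\sum_{B_\ell}s_i$ because $\sum_v s_i[\chi](v)=0$. So they lie in a simplex, which gives \eqref{eq:V}. Thus $V_\ell$ is the volume of a bounded polytope whose defining inequalities are jointly linear in $(\chi,s)$. It is therefore continuous, and log-concave by (ii).

The perturbation does not move the boundary path and so preserves $\sum_{B_\ell}A$. Hence $e^{\Phi}$ is the integral of $\exp(-\sum_{B_\ell}A)$ over the polytope. Apply Lemma~\ref{lem:cell} to one value of $\chi$ at a time.
\end{proof}

\section{The equation of state: The case $k=3$}\label{sec:triangles}
\subsection{Reduction to constant hives}
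We first show that the hive free energy is almost attained by perturbations of a constant hive. Such perturbations can be placed side by side.

\begin{lemma}\label{lem:ergodic}
Let $s$ be a stationary ergodic random hive on $\Z^2$ with $\E A<\infty$ and $\bar s_i:=\E s_i>0$ for $i=0,1,2$. Then each $\bar s_i$ is finite and $\E A=A(\bar s)$.
\end{lemma}
\begin{proof}
Let $u$ be a displacement with slips $s$ and zero gaps. Along the row of cells $(\alpha,\beta)$, $\alpha\in\Z$, the points $u_T$ form a path with steps $-s_2\e_2$ and $-s_1\e_1$. Its abscissa is thus a $3^{-1/2}$-Lipschitz function $\gamma_\beta$ of its ordinate. The hexagons of the sites in this row fill the region between $\gamma_{\beta-1}$ and $\gamma_\beta$. If $y(v)$ is the ordinate of $u_{T_0(v)}$, the hexagon of $(\alpha,\beta)$ occupies the ordinates $[y(\alpha,\beta),y(\alpha-1,\beta)]$, and this interval contains $y(\alpha,\beta+1)$. Let $I$ be the smallest interval containing $y(B_n)$. It follows that
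\begin{equation}\label{eq:rows}
\sum_{-n\le\alpha\le2n}\ \sum_{0\le\beta<n}A(\alpha,\beta)\ge\int_I(\gamma_{n-1}-\gamma_{-1}).
\end{equation}
Following a column $\alpha\in[0,n)$, we pass from $\gamma_{-1}$ to $\gamma_{n-1}$ by steps $s_0\e_0$ and $s_1\e_1$. By the Lipschitz bound, the integrand in \eqref{eq:rows} is at least $b_\alpha=\sum_{0\le\beta<n}s_0(\alpha,\beta)$ at the point $y(\alpha,n-1)\in I$. The integral is therefore at least $c\,b_\alpha\min\{b_\alpha,|I|\}$.

By the ergodic theorem, the left-hand side of \eqref{eq:rows} is $O(n^2)$, and $\liminf|I|/n>0$ because $\bar s_1>0$. If $\bar s_0=\infty$, then $\max_\alpha b_\alpha/n\to\infty$, a contradiction. Rotating the lattice shows that $\bar s_1,\bar s_2$ are finite too.

By Birkhoff's theorem, the path of a row, rescaled by $1/n$, converges uniformly on bounded parameter intervals to a linear path. Corresponding points of adjacent rows differ by a stationary random vector, so the limiting velocity is the same in all rows. By ergodicity it equals $-\bar s_1\e_1-\bar s_2\e_2$. For columns we obtain $\bar s_0\e_0+\bar s_1\e_1$. By stationarity, the rescaled boundary path of $B_n$ converges uniformly, in probability, to the boundary of the parallelogram spanned by these vectors. Its length is bounded in probability. Hence the enclosed area $n^{-2}\sum_{B_n}A$ converges to the area $A(\bar s)$ of that parallelogram.
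\end{proof}

\begin{proposition}\label{prop:hive}
For every $\ell\ge3$ there is $\bar s\in[c,C]^3$ such that
\[
\ell^{-2}\log V_\ell(\bar s)-A(\bar s)\ge h-C/\ell .
\]
\end{proposition}
\begin{proof}
Choose incoming slips for $B_n$ such that the integral $H$ in the definition of $H_n$ is at least $H_n/2$. Let $\E_n$ be the expectation for the density $H^{-1}\exp(-\sum A)$. By Lemma~\ref{lem:cell}, $\E_n\prod_v(1+|s|(v))e^{A(v)/2}\le8^{n^2}/H$. Jensen's inequality gives
\begin{equation}\label{eq:tight}
\E_n\sum_{v\in B_n}\big(\log(1+|s|(v))+A(v)\big)\le Cn^2 .
\end{equation}

Take one of the $\ell^2$ partitions of $\Z^2$ into a square grid of translates of $B_\ell$. Let $\mathcal R$ be the union of its boxes $B\subset B_n$. Given the slips incoming to $\mathcal R$, use the values of $\chi$ on $\mathcal R+\e_1$ as coordinates. The sites of $\mathcal R+\e_1$ outside the cores form a union $\mathcal N$ of rows and columns. For $z=v+\e_1\in\mathcal N$ put
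\[
d_z=\begin{cases}s_1(v-\e_0)+s_2(v)&\text{if $z$ lies in one of these rows},\\ s_1(v-\e_2)+s_0(v)&\text{otherwise},\end{cases}
\]
omitting the first term if its cell is not in $\mathcal R$. Up to a constant, $d_z$ is the backward second difference of $\chi$ along the row or column. So the $d_z\ge0$ are volume-preserving coordinates for $\chi|_{\mathcal N}$. Given $\chi|_{\mathcal N}$, the admissible values in the core of $B$ have volume $V_\ell(s|_B)$. Using Lemma~\ref{lem:cell} outside $\mathcal R$, we see that
\[
\prod_{B\subset\mathcal R}V_\ell(s|_B)^{-1}\prod_{z\in\mathcal N}(1+d_z)^{-2}\prod_{v\in B_n\setminus\mathcal R}\tfrac18e^{-A(v)}
\]
has integral at most $1$ over the hives on $B_n$. Dividing by the density and applying Jensen's inequality yields
\[
\log H\le\E_n\Big[\sum_{B\subset\mathcal R}\Phi(s|_B)+2\sum_{z\in\mathcal N}\log(1+d_z)\Big]+C\ell n .
\]
Average this over the $\ell^2$ partitions. By \eqref{eq:tight}, the second sum contributes at most $Cn^2/\ell$.

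Again by \eqref{eq:tight}, the laws of the hive seen from a uniformly chosen translate of $B_\ell$ in $B_n$ are tight. A subsequence converges to the law of a stationary hive with $\E A<\infty$. Since $\Phi$ is upper semicontinuous and bounded above, the limit satisfies
\[
\ell^{-2}\,\E\Phi\ge h-C/\ell .
\]
Some ergodic component has both properties as well. For this component $V_\ell>0$ almost surely, so all $\bar s_i=\E s_i$ are positive by \eqref{eq:V}. Lemma~\ref{lem:ergodic} and the concavity of $\log V_\ell$ give $\Phi(\bar s)\ge\E\Phi$, which is the asserted inequality.

Together with \eqref{eq:V}, it implies $(1-2/\ell)^2\log(C\min_i\bar s_i)-A(\bar s)\ge-C$. As $A(\bar s)\ge c\min_i\bar s_i\max_i\bar s_i$, this forces $\bar s\in[c,C]^3$.
\end{proof}

\subsection{Packings with little free area}\label{sec:geometry}
In this and the next subsection we put
\[
p=\frac{11}{4w},\qquad L=(\log p)^2,\qquad \varepsilon=\frac{L^4}p,\qquad \delta=\frac{L^6}p .
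\]
We assume that $p$ is large. All error terms are uniform over packings. A square $Q$ of side $L$ is \emph{good} for a packing if $W(20Q)\le\varepsilon$, where $20Q$ is the concentric square of side $20L$. A \emph{strip tiling} is obtained from the regular tiling by shifting its rows in one direction independently and then applying a rigid motion.

\begin{lemma}\label{lem:strip}
If $Q$ is good, then in the disc of radius $L$ about its centre the packing differs from a strip tiling by displacements of the corners of size at most $C/L$.
\end{lemma}
\begin{proof}
\emph{Step 1: exact tilings.} Let $D_r$ denote concentric discs of radius $r$, and suppose that a packing covers $D_{100}$. We claim that its triangles meeting $D_{10}$ belong to a strip tiling.

Triangles touching along a segment have parallel sides, so only three directions occur. Suppose that a corner in $D_{12}$ is interior to a side of another triangle. Three triangles meet at this corner, and two of them have a side on the same line. Since all sides have length one, the endpoints of the first side are interior to those two. Repeating the argument shows that, within $D_{98}$, the line is subdivided into sides in two ways with no common endpoint. Call it a \emph{fault}.

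Two non-parallel faults meeting $D_{12}$ would cross in $D_{25}$, and one of them would enter the interior of a triangle. So we may assume that they are all horizontal. Every other side in $D_{12}$ is then shared in full by two triangles. The triangles thus form horizontal rows, which proves the claim.

\emph{Step 2: local approximation.} The packings of a given number of triangles meeting $\overline D_{101}$ form a compact semialgebraic set, and only finitely many numbers occur. Let $f_1$ be the largest distance of a point of $\overline D_{100}$ from the packing. Apply (iii), with $f_2$ the distance from $\{f_1=0\}$ truncated at $1$. If $D_{101}\subset20Q$, then $f_1\le\sqrt\varepsilon$. By Step~1, the packing is $\rho$-close to a strip tiling in $D_9$, where $\rho=C\varepsilon^c$. This is smaller than any fixed power of $1/L$. In particular, the directions of the sides are constant up to $CL\rho$ within distance $9L$ of the centre.

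\emph{Step 3: a common direction.} The \emph{offset} of a side is the distance from its midpoint to the nearest midpoint of a side of another triangle, truncated at $\frac14$. In a strip tiling it is constant along each fault and zero elsewhere. Suppose that a side within distance $2L$ of the centre has offset at least $L^{-2}$. By Step~2, the next side along its line has the same offset and direction up to $C\rho$. We can continue for $6L$ steps in both directions, with offsets at least $L^{-2}/2$. Two such lines with different directions would cross, which contradicts Step~2 at the crossing.

After a rotation, all non-horizontal sides within distance $2L$ therefore have offset less than $L^{-2}$. On each disc of radius $5$ in this region, the packing is then $CL^{-2}$-close to a \emph{horizontal} strip tiling. Chain these approximations along the vertical diameter and then along each row. The chains have at most $CL$ steps, and the lemma follows.
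\end{proof}

Shift each row of this strip tiling by at most $\frac12$ relative to the previous one, so as to obtain the regular tiling. This labels the triangles near $Q$ by lattice triangles. We give a central triangle a label in the cell $0$. Triangles with adjacent labels face each other along a segment of length at least $\frac13$, and the space between them is uncovered. Their relative angle and their distance are therefore at most $C\varepsilon$.

Rotate the lattice by a suitable angle in $p^{-1}\Z$. The triangle labelled $T$ is then obtained from $T$ by a translation $u_T$ and a rotation $\theta_T$ about its centre, with
\begin{equation}\label{eq:small}
|\theta_T|\le\delta,\qquad|m_e|\le\delta .
\end{equation}
The slips have modulus at most $\frac12+o(1)$ in the direction of the strips, and are $o(1)$ in the other directions. Call a site \emph{open} if its six slips all have modulus greater than $p^{-3/4}$.

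\begin{lemma}\label{lem:local}
The following hold for the sites and edges labelled in a good square.
\begin{enumerate}
\item[(a)] At every site, $|A(v)|\le C\delta$.
\item[(b)] At an open site, the six slips have the same sign and modulus at most $CL^6p^{-1/4}$.
\item[(c)] If both endpoints of $e$ are open, then $m_e\ge\frac12|\nabla_e\theta|-o(1/p)$.
\item[(d)] There are pairwise disjoint uncovered regions of area $A(v)+o(1/p)$ at the open sites $v$, and of area $m_e+o(1/p)$ along the edges $e$ with open endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider points $y_i$ with $y_i-y_{i-1}=s_i\e_i$, and the wedges $K_i=y_i+\R_+\e_i+\R_+\e_{i+1}$. The boundary rays of $K_{i-1}$ and $K_i$ in direction $\e_i$ cancel except on $[y_{i-1},y_i]$. Hence $1-\sum_i\mathbf 1_{K_i}$ is, almost everywhere, the winding number of the polygon $y_0\dots y_5$. Its integral is \eqref{eq:A}.

By \eqref{eq:small}, the corner wedges of the six triangles at $v$ can be brought into such a position by motions of size $C\delta$. Let $D$ be a disc of radius $r\gg\delta$ which contains the six corners at distance at least $r/3$ from its boundary. If $D$ meets no other triangle and none of the six opposite sides, then
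\begin{equation}\label{eq:hole}
W(D)=A(v)+O(r\delta).
\end{equation}
By Lemma~\ref{lem:strip}, the corners cluster near two points at distance at most $\frac12$. Since $\frac12+\frac14<\frac{\sqrt3}2$, the disc of radius $\frac12$ about their midpoint is admissible. This gives (a).

If the slips at an open site have different signs, then $s_i>0>s_{i+1}$ for some $i$. The corner of $T_i$ is then within $C\delta$ of a side of $T_{i-1}$ with direction $\e_i$, and of a side of $T_{i+1}$ with direction $\e_{i+1}$. Its distance from the endpoints of these sides is at least $\frac12p^{-3/4}\gg\delta$. So the two sides cross, which is impossible. The signs therefore agree, and $A(v)\ge c\,p^{-3/4}\max_i|s_i|$. Now (b) follows from (a).

Put $r=p^{-1/5}$, so that $r\delta=o(1/p)$. By (b), the corners at an open site are within $o(r)$ of each other. Apply \eqref{eq:hole} to the disc of radius $r$ about one of them. If $e$ has open endpoints, the space between its two triangles has width $m_e\pm x\nabla_e\theta+O(r\delta)$ at signed distance $x$ from the midpoint. For $|x|\le\frac12-2r$ this width is non-negative, which gives (c). This part of the space is uncovered and is disjoint from the discs and from the corresponding parts of other edges. Integration in $x$ gives (d).
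\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}
Fix $\ell\ge1$, and put $\zeta=p^{11/4}$ and $q=(1-1/L)p$.

\emph{Step 1: localisation.} Cover a large square container $\Lambda$ by a grid of squares $Q$ of side $L$. Let $Q^\circ$ be the set of points of $Q$ at distance at least $1$ from $\partial Q$. Then $W(Q^\circ)$ depends only on the triangles centred in $Q$. Considering only squares with $20Q\subset\Lambda$, we have by bounded overlap
\[
pW(\Lambda)\ge q\sum_QW(Q^\circ)+cL^3\,\#\{Q\text{ not good}\}.
\]
Give a packing of $n$ triangles the weight $\zeta^n$. The total weight of all packings centred in one square is at most $e^{CL^2\log p}$. Thus the squares near $\partial\Lambda$ contribute a factor $e^{o(N)}$ as $N\to\infty$. Dropping the constraints between different squares, and using $\log p=o(L)$, we obtain
\begin{equation}\label{eq:product}
\zeta^Ne^{-pW(\Lambda)}Z_N(\Lambda)\le e^{o(N)}\big(Y+e^{-cL^3}\big)^{|\Lambda|/L^2},
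\qquad Y=\sum_n\frac{\zeta^n}{n!}\int e^{-qW(Q^\circ)} .
\end{equation}
Here $W(\Lambda)=|\Lambda|-Na$. The integral runs over packings centred in $Q$ which extend to a packing for which $Q$ is good.

\emph{Step 2: labels.} Label such a packing as in Section~\ref{sec:geometry}. There are at most $Cp$ choices for the rotation of the lattice. The set of labels has $L^2/a+O(L)$ elements and lies within distance $CL$ of $0$. It is determined by its at most $CL$ boundary edges, so there are at most $e^{CL\log L}$ such sets. Fix the rotation and the set of labels.

Partition $\Z^2$ into the boxes $B_\ell+\ell\Z^2$. A box is \emph{inner} if all lattice triangles within distance $10\ell$ of it are labels. There are $M=L^2/(2a\ell^2)+O_\ell(L)$ inner boxes, and their regions from Lemma~\ref{lem:local}(d) lie in $Q^\circ$. The remaining $O_\ell(L)$ triangles have total weight at most $e^{C_\ell L\log p}$. We fix their positions.

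An inner box is \emph{exceptional} if it owns an edge with $|s_e|\le p^{-3/4}$. It is \emph{regular} if it and its eight neighbours are inner and not exceptional. Fix the set $\mathcal E$ of exceptional boxes. At most $9|\mathcal E|+C_\ell L$ inner boxes are not regular.

\emph{Step 3: integration.} We estimate the weighted integral over one inner box, uniformly in the positions of all preceding triangles. By \eqref{eq:jac}, its coordinates are $2\ell^2$ angles, $3\ell^2$ gaps and the $\ell^2$ slips $s_0(v)$.

Given the gaps and the preceding cells, $s_0+s_1$ and $s_1+s_2$ are fixed. Hence $A(v)$ is a quadratic polynomial in $s_0(v)$ with leading coefficient $-\sqrt3/4$. Lemma~\ref{lem:local}(a) confines $s_0(v)$ to a set of measure at most $C\sqrt\delta$. With \eqref{eq:small}, every inner box contributes at most
\[
(C\zeta^2\delta^{11/2})^{\ell^2}\le L^{34\ell^2}.
\]
In an exceptional box, one of the $s_0(v)$ is confined to a set of measure at most $6p^{-3/4}$. Such a box contributes at most $p^{-1/4}L^{34\ell^2}$.

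In a regular box, all endpoints of owned edges are open. So all owned and incoming slips have one sign, which is determined by the preceding triangles. Let $\tilde s$ solve \eqref{eq:closure} with the same incoming slips and the same $s_0(v)$. By \eqref{eq:small}, $|\tilde s-s|\le C_\ell\delta$. Thus $\tilde s$ or $-\tilde s$ is a hive, and by Lemma~\ref{lem:local}(b) its areas differ from $A(v)$ by $o(1/p)$. We charge the box with the uncovered regions of its sites and owned edges. By Lemma~\ref{lem:local}(c),(d), integration over the gap $m_e$ gives at most $(1+o(1))q^{-1}e^{-q|\nabla_e\theta|/2}$. Substituting $\vartheta=q\theta$ and rescaling $\tilde s$ by $\sqrt q$, we find that a regular box contributes at most
\[
(1+o(1))\,\zeta^{2\ell^2}q^{-11\ell^2/2}\,\Gamma_\ell=(1+o(1))\,\Gamma_\ell,\qquad \Gamma_\ell:=J^{\ell^2}G_\ell H_\ell .
\]

Integrate the boxes in reverse lexicographic order and sum over all choices made in Step~2. This gives
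\[
Y\le e^{C_\ell L\log p}\,\big((1+o(1))\Gamma_\ell\big)^M\big(1+p^{-1/4}L^{C_\ell}\big)^M .
\]
Since $L\log p=o(L^2)$, \eqref{eq:product} implies $S(w)+\frac{11}4\log p-pw\le\frac1{2\ell^2}\log\Gamma_\ell+o(1)$. Letting first $w\to0$ and then $\ell\to\infty$, we conclude that
\begin{equation}\label{eq:upper}
\limsup_{w\to0}\Big(S(w)-\frac{11}4\log\frac{4ew}{11}\Big)\le F .
\end{equation}

\subsection{The lower bound in Theorem~\ref{thm:main}}
Fix $\ell\ge3$, put $\eta=1/\ell$, and take $\bar s$ from Proposition~\ref{prop:hive}. Now $p$ is a large parameter to be chosen at the end. For $n$ a multiple of $\ell$, we construct packings of the $2n^2$ triangles owned by $B_n$, with
\[
u=p^{-1/2}u'+p^{-1}u'',\qquad\theta=p^{-1}\vartheta .
\]
Divide $B_n$ into translates of $B_\ell$. All bounds below are uniform in $n$.

\emph{Step 1: slips.} Let $\psi$ be a quadratic polynomial with $s[\psi]=\sigma:=(1+\eta)\bar s$. Choose $\chi$ on $B_n+\e_1$ as follows. In each core it lies in the polytope defining $V_\ell(\bar s)$, and at the other sites it lies in $[0,\frac\eta4\min_i\bar s_i]$. Put $u'=u[\psi+\chi]$. Its gaps vanish, and its slips on owned edges lie in $[c\eta,C_\ell]$. The volume of the choices per box is at least $V_\ell(\bar s)e^{-C\ell\log\ell}$.

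\emph{Step 2: angles and gaps.} For one box, consider the cone of pairs $(\vartheta,\mu)$ with $\mu_e\ge\frac12|\nabla_e\vartheta|$ on the owned edges, the incoming angles being zero. It has dimension $d=5\ell^2$, and the integral of $e^{-\sum\mu_e}$ over it is $G_\ell$. By homogeneity, the convex body cut out by $\sum\mu_e\le d$ has volume $G_\ell d^d/d!$. On this body $|\vartheta|\le2d$.

Exactly $2\ell$ triangles of the box have an edge which the box does not own. By (ii), the marginal density of their angles is even and log-concave, hence non-increasing along rays from $0$. Requiring these angles to lie in $[-\eta,\eta]$ thus retains a fraction at least $(\eta/(2d))^{2\ell}$ of the body. The resulting set has volume at least $G_\ell e^{5\ell^2-C\ell\log\ell}$. We choose $(\vartheta,\mu)$ from this set for every box.

To define $u''$, start from the dilation $\sqrt3(\frac53+\eta)x_T$, where $x_T$ is the centre of $T$. All its gaps equal $\frac53+\eta$. Translating one triangle changes its three gaps by an arbitrary triple with sum zero. By translating the triangles of a box, we can therefore add $\mu_e-\frac53$ to each owned gap, add the surplus $d-\sum\mu_e\ge0$ to one fixed edge on its right boundary, and leave all other gaps unchanged. We choose these translations affine in $\mu$, so they are bounded by $C_\ell$. Doing this for all boxes defines $u''$. Since the true incoming angles have modulus at most $\eta$, every edge between two of our triangles satisfies
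\begin{equation}\label{eq:margin}
m_e\ge\tfrac12|\nabla_e\theta|+\eta/(2p).
\end{equation}

\emph{Step 3: disjointness.} The slips are $O_\ell(p^{-1/2})$ and the angles are $O_\ell(p^{-1})$. For triangles with a common lattice edge, the width between their sides is $m_e\pm x\nabla_e\theta+O_\ell(p^{-3/2})$, with $|x|\le\frac12+O_\ell(p^{-1/2})$. By \eqref{eq:margin} they are disjoint for large $p$.

For triangles with only a common vertex, project onto $\e_{i+1}^\perp$. The projection of $T_i$ lies below those of $T_{i+2}$ and $T_{i+3}$ by at least $\frac{\sqrt3}2s_{i+2}-O_\ell(p^{-1})>0$. Finally, lattice triangles at distance $r\ge\sqrt3/2$ move relative to each other by at most $C_\ell p^{-1/2}r$. So we have constructed packings.

\emph{Step 4: volume and area.} The displacements of the triangles incoming to $B_n$ do not depend on our choices. The map from $(\vartheta,\mu,\chi)$ to the coordinates $(\theta,m,s_0)$ is affine and triangular, with determinant $p^{-11n^2/2}$. Different choices move each triangle by $o(1)$, so they give different unordered packings. By \eqref{eq:jac} and Proposition~\ref{prop:hive}, the logarithm of their measure, divided by $2n^2$, is at least
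\begin{equation}\label{eq:count}
-\frac{11}4\log p+F+\frac{5+A(\bar s)}2-\omega_\ell ,
\end{equation}
where $\omega_\ell\to0$ as $\ell\to\infty$.

Up to a bounded error, $u_T=\big(p^{-1/2}X+p^{-1}\sqrt3(\frac53+\eta)\mathrm{Id}\big)x_T$, where
\[
X\e_0=-\sigma_1\e_1-\sigma_2\e_2,\qquad X\e_2=\sigma_0\e_0+\sigma_1\e_1 .
\]
We have $\operatorname{tr}X=0$ and $\frac{\sqrt3}2\det X=A(\sigma)$. As $n\to\infty$, the packings thus fit into dilates of a fixed parallelogram whose area per cell tends to
\[
2a+\frac{5+3\eta+A(\sigma)}p+O(p^{-2}).
\]
The free area per triangle is at most $\kappa/p$, where $\kappa=\frac12(5+A(\bar s))+C/\ell$. Given a small $w$, choose $p=\kappa/w$. Then \eqref{eq:count} and (i) give
\[
S(w)\ge\frac{11}4\log w+\Big(\kappa-\frac{11}4\log\kappa\Big)+F-\omega_\ell-\frac C\ell .
\]
The bracket is minimal at $\kappa=\frac{11}4$. Letting $w\to0$ and then $\ell\to\infty$, we obtain
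\begin{equation}\label{eq:lower}
\liminf_{w\to0}\Big(S(w)-\frac{11}4\log\frac{4ew}{11}\Big)\ge F .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
The bounds \eqref{eq:upper} and \eqref{eq:lower} give \eqref{eq:main}. By concavity, for $0<t<1$,
\[
\frac{S((1+t)w)-S(w)}t\le wS'(w)\le\frac{S(w)-S((1-t)w)}t .
\]
As $w\to0$, the outer terms tend to $\frac{11}{4t}\log(1+t)$ and $-\frac{11}{4t}\log(1-t)$. Letting $t\to0$ shows that $wS'(w)\to\frac{11}4$. \qed

\section{The equation of state: The case $k\in\{4,6\}$}\label{sec:squares}
We now prove Theorem~\ref{thm:squares}. For the lower bound, dilate the regular tiling by $\sqrt{1+w/a}$ and place one polygon in each enlarged tile. Each polygon has a set of positions of measure at least $cw^3$, so $S(w)\ge3\log w-C$.

For the upper bound, Lemma~\ref{lem:strip} holds for squares with the same proof. A corner interior to a side again produces a fault, and two faults cannot cross. For hexagons no corner can be interior to a side, because $\pi$ is not a multiple of $2\pi/3$. The lemma then holds with the regular hexagonal tiling in place of a strip tiling. In both cases we obtain \eqref{eq:product}, now with $\zeta=p^3$, and a labelling by the regular tiling. As before, the labels and the $O(L)$ polygons near $\partial Q$ contribute at most $e^{CL\log p}$.

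Every other polygon has two lexicographically earlier neighbours across non-parallel sides. For each of them, one of the two parts $[\frac18,\frac38]$ and $[\frac58,\frac78]$ of its own side faces that neighbour. Fix one of the four possibilities. Let $b_1,b_2\ge0$ be the distances from the midpoints of these parts to the lines containing the neighbours' sides, and let $\theta$ be the angle relative to the first neighbour. Given the neighbours, $(b_1,b_2,\theta)$ are coordinates for the polygon, with Jacobian bounded above and below. The uncovered area in front of the two parts is at least $c(b_1+b_2+|\theta|)$, and these regions are disjoint for different polygons. Each polygon thus contributes at most $C\zeta q^{-3}\le C$. Hence $Y\le e^{CL^2}$, and \eqref{eq:product} gives $S(w)\le3\log w+C$. \qed

\section{Local chirality}\label{sec:chiral}
It remains to prove Theorem~\ref{thm:chiral}. Fix $K\ge2$ and run the argument of Section~\ref{sec:upper} with $\ell=1$. Call a regular cell \emph{typical} if its three slips have modulus in $[K^{-1}p^{-1/2},Kp^{-1/2}]$. Insert an additional factor $K$ for every inner cell which is not typical.

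By Lemma~\ref{lem:cell}, the part of the one-cell hive integral where some $s_i$, $i=0,1,2$, exceeds $K/2$ is at most $16/K$. The part where one of them is below $2/K$ is at most $6/K$. With the additional factor, a regular cell therefore contributes at most a constant independent of $K$, once $p$ is large. For the other inner cells, the factor $K$ is absorbed by the powers of $L$ in Step~3.

Suppose that all cells within distance $CR$ of the label of a triangle are typical. By Lemma~\ref{lem:local}(b), their slips have the same sign. In this region, neighbours are exactly the triangles with adjacent labels, and the slip of a pair of neighbours is $s_e+O(\delta)$. The triangle is thus $(R,2K)$-chiral. In a good square, the number of triangles which are not $(R,2K)$-chiral is therefore at most $C_R$ times the sum of $L$ and the number of inner cells which are not typical. In any other square it is at most $CL^2$, and $K^{CL^2}$ is absorbed by the factor $e^{-cL^3}$ in \eqref{eq:product}.

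Let $U$ be the total number of triangles which are not $(R,2K)$-chiral. Dividing the modified upper bound by the lower bound from \eqref{eq:lower}, we obtain
\[
\E\,K^{U/C_R}\le e^{C_1N}
\]
for $w<w_0(K,R)$ and large $N$, with an absolute constant $C_1$. Choose $K$ such that $\tau\log K\ge C_R(C_1+1)$. By Markov's inequality, $U>\tau N$ has probability at most $e^{-N}$. This is the assertion, with $2K$ in place of $K$. \qed

\end{document}
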